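\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal{A}}
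\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Local limit theorems for critical points]{Critical points of multidimensional random Fourier series: local limit theorems and Edgeworth expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60F05, 60G15, 60G60, 58K05}
\keywords{random Fourier series, critical points, Morse index, local limit theorem, Edgeworth expansion, Berry--Esseen bound}

\begin{abstract}
We study the critical points of the random Fourier series obtained by smoothing white noise on the $m$-torus at scale $\ve$ with a nonnegative Schwartz weight. Nicolaescu found the asymptotic variance of their number. We determine the individual probabilities. For every nonzero weight, the probability of having prescribed numbers of critical points of each Morse index admits a complete asymptotic expansion in powers of $\ve^{m/2}$. Its leading term is a Gaussian density whose only degeneracy is the one forced by the Euler characteristic. It follows that the total number of critical points satisfies a central limit theorem with exact rate $\ve^{m/2}$. The results extend to all closed Riemannian manifolds.
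\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup}
Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $m\geq1$ and volume $1$. The main example is the flat torus $\bT^m=\bR^m/\bZ^m$. Choose a real orthonormal basis $(\Psi_j)$ of $L^2(M)$ with $\Delta\Psi_j=\lambda_j^2\Psi_j$. Given an even Schwartz function $w\geq0$ on $\bR$, not identically zero, form the random Fourier series
\[
u^\ve=\sum_j w(\ve\lambda_j)^{1/2}Z_j\Psi_j,
\]
where the $Z_j$ are independent standard normal variables. When $\ve$ is small, $u^\ve$ is almost surely (a.s.) a Morse function. Let $N_k^\ve$ be the number of its critical points of index $k$, and let $N^\ve=N_0^\ve+\cdots+N_m^\ve$. Since $\sum_k(-1)^kN^\ve_k=\chi(M)$, all these numbers are determined by the \emph{Morse vector}
\[
\bN^\ve=(N_1^\ve,\dotsc,N_m^\ve)\in\bZ^m.
\]
In particular,
\begin{equation}\label{eq:parity}
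N^\ve=\chi(M)+2\lan\bo,\bN^\ve\ran,\qquad \bo:=(1,0,1,0,\dotsc)\in\bZ^m.
\end{equation}

We write $O(\ve^\infty)$ for a quantity that is $O(\ve^B)$ for every $B$, and we use $O(r^{-\infty})$ in the same way for large $r$. The main theorem of Nicolaescu's paper \cite{Nvar} states that, on $\bT^m$,
\begin{equation}\label{eq:source}
\var(N^\ve)=C'_m(w)\ve^{-m}+O(\ve^\infty)
\end{equation}
for some constant $C_m'(w)\geq0$. Our aim is to describe the entire law of $\bN^\ve$ with the same accuracy, that is, up to an arbitrary power of $\ve$.

\subsection{The main result}
Let $\kappa_p$ denote the $p$-th cumulant, and set
\[
\tau:=\ve^{m/2},\qquad \gamma_p^\ve(t):=\ve^m\kappa_p\bigl(\lan t,\bN^\ve\ran\bigr),\quad t\in\bR^m.
\]
Thus $\gamma^\ve_p$ is a homogeneous polynomial of degree $p$.

We recall the definition of the Edgeworth functions. Let $(\gamma_p)_{p\geq2}$ be homogeneous polynomials on a Euclidean space, with $\deg\gamma_p=p$ and $\gamma_2$ positive definite. Let $\rho_0$ be the centered Gaussian density with covariance form $\gamma_2$. Define polynomials $P_j$ and Schwartz functions $\rho_j$ by
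\begin{equation}\label{eq:edge}
\exp\Bigl(\sum_{p\geq3}\frac{z^{p-2}}{p!}\gamma_p(t)\Bigr)=\sum_{j\geq0}z^jP_j(t),\qquad \rho_j:=P_j(-\pa)\rho_0,
\end{equation}
where the first identity is one of formal power series in $z$. We call $(\rho_j)_{j\geq 0}$ the \emph{Edgeworth functions} of $(\gamma_p)$.

\begin{theorem}\label{th:main}
For all sufficiently small $\ve$ the vector $\bN^\ve$ has moments of all orders, and the following hold.

\smallskip\noindent
{\rm(a)} For each $p\geq1$, as $\ve\to0$, the polynomial $\gamma_p^\ve$ converges to a polynomial $\gamma_p$ that depends only on $p$, $m$ and $w$. If $M=\bT^m$, then $\gamma_p^\ve=\gamma_p+O(\ve^\infty)$.

\smallskip\noindent
{\rm(b)} The quadratic form $\gamma_2$ is positive definite.

\smallskip\noindent
{\rm(c)} Let $\rho_j^\ve$ be the Edgeworth functions of $(\gamma_p^\ve)$. For all integers $J,A\geq0$ there is a constant $C$, independent of $\ve$, such that for every $\bn\in\bZ^m$
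\begin{equation}\label{eq:main}
\Bigl|\,\bP(\bN^\ve=\bn)-\tau^m\sum_{j=0}^J\tau^j\rho_j^\ve(x)\Bigr|\leq\frac{C\tau^{m+J+1}}{(1+|x|)^A},\qquad x:=\tau(\bn-\bE\bN^\ve).
\end{equation}

\smallskip\noindent
{\rm(d)} Let $\bar\rho_j^{\,\ve}$ be the Edgeworth functions of the polynomials $s\mapsto\gamma_p^\ve(2s\bo)$, $s\in\bR$. Then likewise, for every integer $n\equiv\chi(M)\bmod 2$,
\begin{equation}\label{eq:total}
\Bigl|\,\bP(N^\ve=n)-2\tau\sum_{j=0}^J\tau^j\bar\rho_j^{\,\ve}(x)\Bigr|\leq\frac{C\tau^{J+2}}{(1+|x|)^A},\qquad x:=\tau(n-\bE N^\ve).
\end{equation}

\smallskip\noindent
{\rm(e)} Write $\gamma_1(t)=\lan t,\bc\ran$. If $M=\bT^m$, then {\rm(c)} and {\rm(d)} remain true with $\gamma_p^\ve$, $\bE\bN^\ve$ and $\bE N^\ve$ replaced by $\gamma_p$, $\ve^{-m}\bc$ and $2\ve^{-m}\lan\bo,\bc\ran$.
\end{theorem}

The estimate (\ref{eq:source}) is the case $p=2$, $t=2\bo$ of part (a). We do not use it in the proof. Set
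\[
C':=\gamma_2(2\bo)=C'_m(w)>0,\qquad C'':=\gamma_3(2\bo),
\]
and let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cor:BE}
On every $M$,
\[
\lim_{\ve\to0}\ve^{-m/2}\sup_{y\in\bR}\Bigl|\,\bP\Bigl(\frac{N^\ve-\bE N^\ve}{\sqrt{\var N^\ve}}\leq y\Bigr)-\Phi(y)\Bigr|=\frac{6C'+|C''|}{6\sqrt{2\pi}\,(C')^{3/2}}.
\]
\end{corollary}

\begin{proof}
We follow Esseen's computation for independent lattice variables \cite{Es}. Put $\sigma^2=\var N^\ve$, $b=\kappa_3(N^\ve)/(6\sigma^3)$ and $G(y)=\Phi(y)+b(1-y^2)\Phi'(y)$. For $n\equiv\chi(M)\bmod2$ the points $y_n=(n-\bE N^\ve)/\sigma$ have spacing $2/\sigma\asymp\tau$. With $J=1$ and $A=2$, (\ref{eq:total}) reads
\[
\bP(N^\ve=n)=\frac2\sigma G'(y_n)+O\bigl(\tau^3(1+|y_n|)^{-2}\bigr).
\]
The midpoint rule gives $\bP(N^\ve\leq n)=G(y_n+1/\sigma)+O(\tau^2)$. Hence, at $y=y_n+(1-a)/\sigma$ with $-1<a\leq1$, the difference in the statement equals
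\[
\Phi'(y)\bigl(a/\sigma+b(1-y^2)\bigr)+O(\tau^2).
\]
Both $\Phi'(y)$ and $|1-y^2|\Phi'(y)$ are maximal at $0$, and every value of $a$ occurs for some $|y|\leq2/\sigma$. The supremum is therefore $(2\pi)^{-1/2}(1/\sigma+|b|)+O(\tau^2)$. Now apply part (a).
\end{proof}

\begin{remark}
(i) Summing (\ref{eq:main}) over $\bn$, with $A=m+1$, shows that the expansion of order $J$ approximates the law of $\bN^\ve$ within $O(\tau^{J+1})$ in total variation.

(ii) The ratio $\rho_j^\ve/\rho_0^\ve$ is a polynomial of degree at most $3j$. Taking $J$ large, we get, for every fixed $B$,
\[
\bP(\bN^\ve=\bn)=\tau^m\rho_0^\ve(x)\bigl(1+O(\tau(1+|x|)^3)\bigr),\qquad |x|\leq B\sqrt{\log(1/\ve)}.
\]

(iii) The polynomials $\gamma_p$ are given by the integral (\ref{eq:gammap}), which we do not evaluate. On a curved manifold we claim no rate for the convergence in (a). This is why (c) and (d) use the exact cumulants.
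\end{remark}

\subsection{Outline of the proof of Theorem \ref{th:main}}
We magnify $M$ by the factor $L=1/\ve$, so that the random function varies on the unit scale. The argument has four steps and does not use the Kac--Rice formula.

\medskip\noindent{\bf Step 1. Finite range.} We add an independent field of size $O(r^{-\infty})$ so that the values of the sum at distance greater than $r$ are independent. When $r$ is a small power of $L$, this changes the Morse vector with probability $O(\ve^\infty)$.

\medskip\noindent{\bf Step 2. Cumulants.} The number of critical points in a unit cube has bounded moments of all orders. Together with Step 1, this shows that joint cumulants of local counts decay faster than any power of the distance, and (a) follows.

\medskip\noindent{\bf Step 3. Small frequencies.} We show that the characteristic function
\[
\phi_\ve(t):=\bE\,e^{\ii\lan t,\bN^\ve-\bE\bN^\ve\ran}
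\]
is given by its cumulant expansion, to any order, for $|t|\leq\tau^{3/4}$.

\medskip\noindent{\bf Step 4. The remaining frequencies.} We show that $\phi_\ve(t)=O(\ve^\infty)$ on the rest of $[-\pi,\pi]^m$. Fourier inversion then gives (c), (d) and (e). Part (b) follows from Steps 2 and 4.

\medskip

Step 4 is the heart of the matter, because it has to exclude every arithmetic constraint on $\bN^\ve$. One would like to create one pair of critical points by a local change of the function. However, $u^\ve$ may be analytic, and on the torus it may be a trigonometric polynomial. Even after Step 1, the perturbation we use to create a pair in a unit cube spreads over a ball of radius about $r$, where it may create or destroy other pairs. We therefore switch the perturbation on in many small increments. A two-point estimate shows that bifurcations inside and outside the cube are unlikely to occur in the same increment, so they cannot cancel each other. This costs a fixed power of $r$, which is outweighed by the roughly $(L/r)^m$ independent locations available.

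\subsection{Related results}
The expected number of critical points of $u^\ve$ on a general manifold was studied in \cite{Nmorse}. After \cite{Nvar}, Nicolaescu proved central limit theorems, with positive limiting variance, for isotropic fields on $\bR^m$ \cite{Neuc} and for the critical points of $u^\ve$ in a small cube of $\bT^m$ \cite{Nclt}. In \cite[Remark 2.3]{Neuc} he suggested that a central limit theorem may also hold on manifolds. A law of large numbers on the torus is proved in \cite{FN}.

Aza\"{\i}s, Dalmao and Delmas \cite{ADD} proved a joint central limit theorem for the counts of all indices of a stationary field on $\bR^m$. For isotropic fields whose spectral density is positive near the origin, they show that the limit is nondegenerate if one counts only critical points above a finite level. For the unrestricted counts they show that the alternating sum is a degenerate direction. Part (b) says that in our setting it is the only one. General criteria for positivity of the limiting variance are due to Gass \cite{Gass}.

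Finiteness of all moments was proved by Gass and Stecconi \cite{GS} and by Ancona and Letendre \cite{AL}. The closest work to ours is that of Ancona, Gass, Letendre and Stecconi \cite{AGLS}. For families of fields on Euclidean domains with a stationary scaling limit, they obtain the leading asymptotics of all cumulants of the number of critical points, under weaker decay and smoothness hypotheses than ours, and they deduce a central limit theorem. Apart from the error term on the torus, part (a) should be regarded as a variant of their theorem with a different proof. Cumulant asymptotics alone do not control individual probabilities.

As for rates, McAuley \cite{McA} proved quantitative central limit theorems for topological functionals of excursion sets. Cheng, Liu, Shao and Xu \cite{CLSX} obtained Berry--Esseen bounds, some of optimal order, for Minkowski functionals of the unbounded excursion component. For the real zeros of Weyl polynomials, Wang, Lu and Liu \cite{WLL} obtained the expected rate up to a logarithm. We know of no earlier local limit theorem, Edgeworth expansion or exact Berry--Esseen asymptotics for the number of critical points of a smooth Gaussian field.

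Several of our tools are borrowed. Finite range approximation of zero counts appears in Cuzick's work \cite{Cuz} and, quantitatively, in \cite{WLL}. The stability estimates are in the spirit of Nazarov and Sodin \cite{NS}. The use of Taylor polynomials and B\'ezout's theorem to bound the complexity of a smooth function is an idea of Yomdin \cite{Yom}. Conditioning in order to extract independent summands is a standard route to local limit theorems and expansions; see \cite{DT,GH,PP}. The separation of bifurcations in Step 4 is a quantitative form of a familiar property of generic paths of functions \cite{Cerf}.

\subsection{Organization of the paper}
Section \ref{s:field} introduces the rescaled field and its finite range approximations. Section \ref{s:stab} treats the stability of critical points and the moments of local counts. The cumulants are analyzed in Section \ref{s:cum} and the characteristic function in Section \ref{s:char}. Section \ref{s:proof} completes the proof of Theorem \ref{th:main}. Two analytic lemmas are proved in Appendix \ref{s:app}.

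The constants $c,C>0$ may depend on $(M,g)$, on $w$, and on any orders and exponents that have been fixed. They never depend on $\ve$, $L$, $r$, or on a choice of points or charts. We write $\Vert\cdot\Vert_q$ for the $L^q$ norm of a random variable, and $\lan t\ran=(1+|t|^2)^{1/2}$.

\section{The rescaled field}\label{s:field}

\subsection{The covariance kernel}
Let $M_L=(M,L^2g)$, with Laplacian $\Delta_L$ and volume $L^m$, and let $M_\infty=\bR^m$. Throughout, $L\in[L_0,\infty]$ for a sufficiently large $L_0$. Distances and volumes refer to $M_L$. We have $\vol B(x,R)\leq CR^m$ for all $R$, and $\vol B(x,R)\geq cR^m$ for $R\leq L$.

A \emph{chart} is a system of normal coordinates on a ball of radius $c_0L$. The constant $c_0$ is less than half the injectivity radius of $M$, and so small that Euclidean and Riemannian distances in a chart agree within a factor $2$. The metric coefficients in charts, and the transition maps between charts, have uniformly bounded derivatives of each order. In a chart, $D^jf$ denotes the Euclidean derivative, measured in the operator norm, and
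\[
\Vert f\Vert_{k,Q}:=\max_{j\leq k}\sup_Q|D^jf|.
\]
All cubes are closed.

For a continuous even function $v$ on $\bR$, set $[v]_a=\sup_t\lan t\ran^a|v(t)|$, and let $K_L^v$ be the integral kernel of $v(\sqrt{\Delta_L})$. In particular,
\begin{equation}\label{eq:Kinf}
K_\infty^v(x,y)=(2\pi)^{-m}\int_{\bR^m}e^{\ii\lan\xi,x-y\ran}v(|\xi|)\,d\xi.
\end{equation}
The following standard facts are proved in Appendix \ref{s:app}.

\begin{lemma}\label{lem:kernel}
{\rm(a)} If $a,b\leq k$, then $|\nabla_x^a\nabla_y^bK_L^v|\leq C_k[v]_{4(k+m)}$.

{\rm(b)} If $[v]_{4m}<\infty$ and the Fourier transform $\hat v$ is supported in $[-r,r]$, then $K_L^v(x,y)=0$ whenever $\dist(x,y)>r$.

{\rm(c)} As $L\to\infty$, the kernel $K_L^w$, written in a chart, converges to $K^w_\infty$ in $C^\infty_{\rm loc}$, uniformly in the chart.
\end{lemma}

Let $F_L$ be the centered Gaussian field on $M_L$ with covariance $K_L^w$. For $L=1/\ve$ we take $F_L=\ve^{m/2}u^\ve$, which has the same critical points and indices as $u^\ve$.

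Suppose that $v\geq0$, that $F$ is a centered Gaussian field with covariance $K_L^v$, and that $Q$ is a cube of side at most $2$ in a chart. Lemma \ref{lem:kernel}(a) bounds the variances of the derivatives of $F$. The Sobolev embedding $H^{k+m}\subset C^k$, on a cube of side $2$ containing $Q$, then gives for each $q<\infty$
\begin{equation}\label{eq:sob}
\bigl\Vert\,\Vert F\Vert_{k,Q}\bigr\Vert_q\leq C_{k,q}\,[v]_{4(k+2m)}^{1/2}.
\end{equation}
In particular, $F$ is a.s. of class $C^k$ when the right-hand side is finite.

\subsection{Finite range approximations}
The function $\sqrt w$ need not be smooth, so we do not truncate a convolution kernel. We approximate $w$ from above instead. Put $\ell=8m+12$. The next lemma is also proved in Appendix \ref{s:app}.

\begin{lemma}\label{lem:major}
For each $r\geq1$ there is a continuous even function $w_r\geq w$ such that $\hat w_r$ is supported in $[-r,r]$ and $[w_r-w]_\ell=O(r^{-\infty})$.
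\end{lemma}

Let $G_{L,r}$ be a centered Gaussian field with covariance $K_L^{w_r-w}$, independent of $F_L$, and set
\[
F_{L,r}:=F_L+G_{L,r}.
\]
This is a $C^3$ field with covariance $K_L^{w_r}$. By Lemma \ref{lem:kernel}(b), its restrictions to sets at mutual distances greater than $r$ are independent. By (\ref{eq:sob}), for cubes $Q$ of side at most $2$,
\begin{equation}\label{eq:G}
\bigl\Vert\,\Vert G_{L,r}\Vert_{3,Q}\bigr\Vert_q=O(r^{-\infty}),\qquad \bigl\Vert\,\Vert F_{L,r}\Vert_{3,Q}\bigr\Vert_q\leq C_q.
\end{equation}
The $C^3$ bounds give tightness in $C^2$, and Lemma \ref{lem:kernel}(c) identifies the limit. Thus, for every fixed cube $Q\subset\bR^m$ and along any sequence of charts,
\begin{equation}\label{eq:weak}
F_L\to F_\infty\ \text{ and }\ F_{L,r}\to F_\infty\ \text{ in law in $C^2(Q)$, as $L,r\to\infty$.}
\end{equation}

\subsection{Nondegeneracy}
In a chart, set $\cJ f(x)=(\pa^\alpha f(x))_{1\leq|\alpha|\leq2}$.

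\begin{lemma}\label{lem:nd}
{\rm(a)} Let $F$ be $F_L$ or $F_{L,r}$. If $x,y$ are points of a chart with $|x-y|\geq1$, then all eigenvalues of the covariance matrix of $(\cJ F(x),\cJ F(y))$ are at least $c$.

{\rm(b)} For every cube $Q\subset\bR^m$, the span of the functions $K_\infty^w(\cdot,z)$, $z\in Q$, is dense in $C^2(Q)$. The law of $F_\infty$ gives positive mass to each nonempty open subset of $C^2(Q)$.
\end{lemma}

\begin{proof}
If $\Lambda\neq0$ is a real compactly supported distribution on $\bR^m$, then
\begin{equation}\label{eq:pos}
\var\Lambda(F_\infty)=(2\pi)^{-m}\int|\hat\Lambda(\xi)|^2w(|\xi|)\,d\xi>0.
\end{equation}
Indeed, $\hat\Lambda$ is a nonzero analytic function, and $w(|\xi|)>0$ on a nonempty open set.

(a) Adding an independent field increases the covariance, so we may take $F=F_L$. A change of chart acts on $\cJ$ by a linear map that is uniformly bounded together with its inverse. We may therefore compute each jet in any convenient chart, and we retain only the hypothesis $\dist(x,y)\geq1/2$.

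By (\ref{eq:pos}) and Lemma \ref{lem:kernel}(c), the two diagonal blocks of the covariance matrix are uniformly positive definite for large $L$. Write $K_L^w=K_L^{w_r}-K_L^{w_r-w}$ with $r=\dist(x,y)/2$. Lemma \ref{lem:kernel}(a),(b) shows that the off-diagonal block is $O(\dist(x,y)^{-\infty})$ at large distances. This proves the claim for $\dist(x,y)\geq R$, with $R$ a large constant. For $1/2\leq\dist(x,y)\leq R$, use a chart centered at $x$. The claim holds for $F_\infty$ by (\ref{eq:pos}) and compactness, and hence for large $L$ by Lemma \ref{lem:kernel}(c).

(b) A nonzero continuous functional $\Lambda$ on $C^2(Q)$ defines a nonzero compactly supported distribution. If it annihilated $K_\infty^w(\cdot,z)$ for all $z\in Q$, we would have $\var\Lambda(F_\infty)=\Lambda_z\Lambda_xK^w_\infty(x,z)=0$, contrary to (\ref{eq:pos}). Density follows from the Hahn--Banach theorem. These functions belong to the Cameron--Martin space, and the support of a centered Gaussian measure on a separable Banach space is the closure of that space \cite[Theorem 3.6.1]{Bog}.
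\end{proof}

\section{The local counts}\label{s:stab}

Let $\be_1,\dotsc,\be_m$ be the standard basis of $\bZ^m$, and put $\be_0=0$. We write $\bN(f,A)=\sum_y\be_{\ind(y)}$, where $y$ runs over the nondegenerate critical points of $f$ in $A$, and $\bN(f)=\bN(f,M_L)$. Thus $\bN^\ve=\bN(F_L)$.

\subsection{Stability of critical points}
For a $C^2$ function $f$ and a cube $Q$ in a chart, define
\[
\nu_f(x):=\max\Bigl\{|Df(x)|,\ \min_{|v|=1}|D^2f(x)v|\Bigr\},\qquad
\mu(f,Q):=\min\Bigl\{\min_Q\nu_f,\ \min_{\pa Q}|Df|\Bigr\}.
\]
The function $\nu_f$ vanishes exactly at the degenerate critical points. On a convex set $Q$ it is Lipschitz with constant $\Vert f\Vert_{3,Q}$, and $|\nu_{f+h}-\nu_f|\leq\Vert h\Vert_{2,Q}$.

\begin{lemma}\label{lem:stab}
{\rm(a)} Let $A$ be a compact set, $I$ a compact interval, and $f,h$ functions of class $C^2$ near $A$. Suppose that, for each $s\in I$, the function $f+sh$ has no degenerate critical point in $A$ and no critical point on $\pa A$. Then its critical points in $A$ move along finitely many $C^1$ curves parametrized by $I$, with constant indices. In particular, $\bN(f+sh,A)$ is constant on $I$.

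{\rm(b)} Suppose that $\mu=\mu(f,Q)>0$ and $\Vert h\Vert_{2,Q}\leq\mu/2$. Then $f+sh$ has no degenerate critical point in $Q$ for $0\leq s\leq1$. There is an index preserving bijection between the critical points of $f$ and those of $f+h$ in $Q$, and it moves each point by at most $2\Vert h\Vert_{2,Q}/\mu$.
\end{lemma}

\begin{proof}
(a) The set of $(s,x)\in I\times A$ with $D(f+sh)(x)=0$ is compact. By the implicit function theorem it is locally a $C^1$ graph over $I$. It is therefore a finite disjoint union of graphs over $I$. The Hessian is invertible along each of them, so its index is constant.

(b) We have $\mu(f+sh,Q)\geq\mu/2$ for $s\in[0,1]$, so (a) applies. The curves satisfy $\dot x=-(D^2(f+sh))^{-1}Dh$, and hence $|\dot x|\leq2\Vert h\Vert_{2,Q}/\mu$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $F$ be $F_L$ or $F_{L,r}$, let $h$ be a deterministic $C^2$ function, and let $a>0$. In any chart,
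\begin{align}
\bP\bigl(\nu_{F+h}(x)\leq a,\ \nu_{F+h}(y)\leq a\bigr)&\leq Ca^{2m+2}&&\text{if }|x-y|\geq1,\label{eq:two}\\
\bP\bigl(\mu(F,Q)\leq a\bigr)&\leq Ca^{1/2}&&\text{if $Q$ has side at most $2$}.\label{eq:margin}
\end{align}
The constant $C$ does not depend on $h$, $a$ or $Q$. In particular, $F$ is a.s. Morse.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nd}(a), for a small constant $c$ we can represent the first and second derivatives of $F+h$ at $x$ and at $y$, jointly in law, as
\[
(Y+cZ,\ H+cZ_0\,\mathrm{Id}),\qquad (Y'+cZ',\ H'+cZ_0'\,\mathrm{Id}).
\]
Here $(Z,Z_0,Z',Z_0')$ is a standard Gaussian vector in $\bR^{2m+2}$, independent of $(Y,H,Y',H')$. Condition on the latter. The inequality $\nu_{F+h}(x)\leq a$ confines $cZ$ to a ball of radius $a$. It also confines $-cZ_0$ to within $a$ of one of the $m$ eigenvalues of $H$. Consequently
\[
\bP(|DF(x)|\leq a)\leq Ca^m,\qquad \bP(\nu_F(x)\leq a)\leq Ca^{m+1},
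\]
and (\ref{eq:two}) follows from conditional independence.

To prove (\ref{eq:margin}), assume $a\leq1$ and put $T=a^{-1/(2m+2)}$. By (\ref{eq:sob}) and (\ref{eq:G}), $\bP(\Vert F\Vert_{3,Q}>T)\leq CT^{-m-1}=Ca^{1/2}$. Take $a$-nets of $Q$ and of $\pa Q$ with at most $Ca^{-m}$ and $Ca^{1-m}$ points, respectively. Suppose that $\Vert F\Vert_{3,Q}\leq T$ and $\mu(F,Q)\leq a$. Then either $\nu_F\leq2Ta$ at a point of the first net, or $|DF|\leq2Ta$ at a point of the second. The probability of this is at most
\[
Ca^{-m}(Ta)^{m+1}+Ca^{1-m}(Ta)^m\leq Ca^{1/2}.\qedhere
\]
\end{proof}

\subsection{Moments}
We need a version of the results of \cite{AL,GS} that is uniform in $L$. For $C^\infty$ fields it has a short proof.

\begin{lemma}\label{lem:mom}
Let $Q=[-1,1]^m$ in a chart, and let $N_Q$ be the number of critical points of $F_L$ in $Q$. Then $\Vert N_Q\Vert_q\leq C_q$ for every $q<\infty$.
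\end{lemma}

\begin{proof}
Fix an integer $d\geq3$ and divide $Q$ into $n^m$ equal cubes $Q'$. On each $Q'$, the Taylor polynomial of degree $d$ of $F_L$ at the center approximates $F_L$ in $C^2$ within $C_dn^{1-d}\Vert F_L\Vert_{d+1,Q}$. Suppose that
\[
C_d\Vert F_L\Vert_{d+1,Q}\leq n\quad\text{and}\quad\mu(F_L,Q')\geq2n^{2-d}\ \text{ for all }Q'.
\]
By Lemma \ref{lem:stab}(b), the critical points of $F_L$ in $Q'$ then correspond injectively to nondegenerate critical points of a polynomial of degree at most $d$. By B\'ezout's theorem there are at most $(d-1)^m$ of these. Using (\ref{eq:sob}) and (\ref{eq:margin}), we obtain
\[
\bP\bigl(N_Q>(dn)^m\bigr)\leq C_d'\bigl(n^{-d}+n^{m+1-d/2}\bigr),\qquad n\geq1.
\]
Since $d$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Comparison with the finite range field}
Define
\[
\omega(x,y):=\frac{(1-\dist(x,y))_+}{\int_{M_L}(1-\dist(x',y))_+\,dx'},\qquad
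X_L(x):=\sum_{dF_L(y)=0}\omega(x,y)\,\be_{\ind(y)}.
\]
The weight $\omega$ is uniformly bounded and uniformly Lipschitz, and $\int\omega(x,y)\,dx=1$. Hence, for finite $L$,
\begin{equation}\label{eq:int}
\bN(F_L)=\int_{M_L}X_L(x)\,dx.
\end{equation}
Let $X_{L,r}(x)$ be obtained by forming the same sum for $F_{L,r}$ and then replacing each coordinate by its minimum with $r$. It depends only on the restriction of $F_{L,r}$ to $B(x,1)$.

\begin{lemma}\label{lem:comp}
For every $q<\infty$, uniformly in $L$ and $x$,
\begin{equation}\label{eq:comp}
\Vert X_L(x)\Vert_q\leq C_q,\qquad \Vert X_L(x)-X_{L,r}(x)\Vert_q=O(r^{-\infty}).
\end{equation}
Moreover, for finite $L$,
\begin{equation}\label{eq:comp2}
\bP\bigl(\bN(F_L)\neq\bN(F_{L,r})\bigr)=L^m\,O(r^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=[-1,1]^m$ in a chart centered at $x$. Since $|X_L(x)|\leq CN_Q$, the first bound follows from Lemma \ref{lem:mom}. Fix $B\geq1$, put $\delta=r^{-B}$, and consider the event
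\[
\cG_Q=\bigl\{\mu(F_L,Q)\geq2\delta,\ \Vert G_{L,r}\Vert_{2,Q}\leq\delta^2\bigr\}.
\]
By (\ref{eq:margin}) and (\ref{eq:G}), its complement has probability at most $C_B\delta^{1/2}$. On $\cG_Q$, Lemma \ref{lem:stab}(b) matches the critical points of $F_L$ and $F_{L,r}$ in $Q$, with displacements at most $\delta$. Hence each coordinate of $X_L(x)-X_{L,r}(x)$ is bounded in absolute value by
\[
(|X_L(x)|-r)_++C\delta N_Q+r\,\mathbf 1_{\cG_Q^c}.
\]
The $L^q$ norm of this expression is at most $O(r^{-\infty})+C\delta+Cr\delta^{1/(2q)}$. Since $B$ is arbitrary, (\ref{eq:comp}) follows.

Now cover $M_L$ by $O(L^m)$ such cubes. On the intersection of the events $\cG_Q$, the functions $F_L+sG_{L,r}$, $0\leq s\leq1$, are all Morse. Lemma \ref{lem:stab}(a) with $A=M_L$ gives (\ref{eq:comp2}).
\end{proof}

\section{The cumulants}\label{s:cum}

In this section we prove Theorem \ref{th:main}(a). The moments of $\bN^\ve$ are finite by Lemma \ref{lem:mom}. Since the polynomials $\gamma_p^\ve$ have fixed degree, it suffices to consider their values at a fixed $t\in\bR^m$.

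\subsection{Clustering}
Let $k_L(x_1,\dotsc,x_p)$ be the joint cumulant of the variables $\lan t,X_L(x_j)\ran$, and define $k_{L,r}$ in the same way using $X_{L,r}$. A joint cumulant is a universal polynomial in the mixed moments. Therefore (\ref{eq:comp}) and H\"older's inequality give, uniformly in $L$ and in the points,
\begin{equation}\label{eq:kk}
|k_L|\leq C,\qquad |k_L-k_{L,r}|=O(r^{-\infty}).
\end{equation}
Suppose that $d=\diam\{x_1,\dotsc,x_p\}\geq4p$. The graph that joins two of these points when their distance is at most $d/p$ is disconnected. So the points split into two nonempty groups at distance greater than $d/p$. Take $r=d/(2p)$, so that $d/p\geq r+2$. The two corresponding groups of variables $X_{L,r}(x_j)$ are independent, and thus $k_{L,r}=0$. We conclude that, for every $B$,
\begin{equation}\label{eq:cluster}
|k_L(x_1,\dotsc,x_p)|\leq C_B\bigl(1+\diam\{x_1,\dotsc,x_p\}\bigr)^{-B}.
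\end{equation}

By (\ref{eq:int}), multilinearity and Fubini's theorem,
\[
\gamma_p^\ve(t)=L^{-m}\int_{M_L}I_L(x)\,dx,\qquad I_L(x):=\int_{M_L^{p-1}}k_L(x,x_2,\dotsc,x_p)\,dx_2\cdots dx_p.
\]
For $p=1$ we read this as $I_L=k_L$. By (\ref{eq:cluster}) and the bound on the volume of balls, the region $\max_j\dist(x,x_j)>R$ contributes $O(R^{-\infty})$ to $I_L(x)$, uniformly in $L$ and $x$. We define
\begin{equation}\label{eq:gammap}
\gamma_p(t):=I_\infty(0)=\int_{(\bR^m)^{p-1}}k_\infty(0,x_2,\dotsc,x_p)\,dx_2\cdots dx_p.
\end{equation}

\subsection{The limit on a general manifold}
Take any sequence $L\to\infty$, any points $x_L\in M_L$, and charts centered at these points. Fix $x_1=0$ and $x_2,\dotsc,x_p\in\bR^m$. Let $Q$ be a cube containing the balls of radius $3$ around them. By (\ref{eq:weak}) and Skorokhod's theorem, we may assume that $F_L\to F_\infty$ a.s. in $C^2(Q)$. Subdividing $Q$ and applying (\ref{eq:margin}), we see that $\mu(F_\infty,Q)>0$ a.s. The weight $\omega$ converges locally uniformly to its Euclidean counterpart. Hence Lemma \ref{lem:stab}(b) gives $X_L(x_j)\to X_\infty(x_j)$ a.s.

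The moment bounds (\ref{eq:comp}) now imply that $k_L\to k_\infty$ pointwise. The volume density in the charts tends to $1$ locally uniformly. Bounded convergence and the uniform tail estimate yield $I_L(x_L)\to\gamma_p(t)$. The points $x_L$ were arbitrary, so $I_L\to\gamma_p(t)$ uniformly, and therefore $\gamma_p^\ve(t)\to\gamma_p(t)$.

\subsection{The error term on the torus}
Let $M_L=\bR^m/L\bZ^m$. Then $I_L$ is constant by stationarity. Take $r=L/8$. The function $K_\infty^{w_r}(\cdot,y)$ is continuous and vanishes at distance greater than $r$ from $y$. A comparison of Fourier coefficients shows that
\[
K_L^{w_r}(x,y)=\sum_{z\in\bZ^m}K_\infty^{w_r}(x+Lz,y).
\]
If $|x|,|y|\leq L/4$, only the term $z=0$ can be nonzero. So $F_{L,r}$ and $F_{\infty,r}$ have the same law on $B(0,L/4)$, and $k_{L,r}=k_{\infty,r}$ when all the points lie in $B(0,L/8)$. By (\ref{eq:kk}), we have $k_L-k_\infty=O(L^{-\infty})$ on this region. Its volume is polynomial in $L$, and its complement contributes $O(L^{-\infty})$ to both $I_L(0)$ and $I_\infty(0)$. Thus $\gamma_p^\ve(t)=\gamma_p(t)+O(\ve^\infty)$, and Theorem \ref{th:main}(a) is proved.\qed

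\section{The characteristic function}\label{s:char}

In this section $L=1/\ve$ is finite and large, and we fix
\begin{equation}\label{eq:r}
r:=\tau^{-1/(28m+24)},\quad\text{so that}\quad r^{7m+6}=\tau^{-1/4}.
\end{equation}
Then $r$ is a positive power of $L$, and $r\leq\sqrt L$. Any fixed power of $L$ times $O(r^{-\infty})$ is $O(\tau^\infty)$.

\subsection{Small frequencies}
We use the following bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}. Let $Y_1,\dotsc,Y_n$ be real random variables with $|Y_j|\leq a$, indexed by the vertices of a graph of maximal degree $d$. Assume that any two disjoint subfamilies not joined by an edge are independent. Then
\begin{equation}\label{eq:FMN}
|\kappa_p(Y_1+\cdots+Y_n)|\leq2^{p-1}p^{p-2}\,n\,(d+1)^{p-1}a^p,\qquad p\geq1.
\end{equation}

\begin{proposition}\label{prop:small}
Fix $B>0$ and an integer $p_0\geq2B+4$. Uniformly for $|t|\leq\tau^{3/4}$,
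\[
\phi_\ve(t)=\exp\Bigl(\tau^{-2}\sum_{p=2}^{p_0}\frac{\gamma_p^\ve(\ii t)}{p!}\Bigr)+O(\tau^B).
\]
\end{proposition}

\begin{proof}
Let $S=\int_{M_L}\lan t,X_{L,r}(x)\ran\,dx$. By (\ref{eq:int}) and (\ref{eq:comp}), for every $q$ we have $\Vert\bN^\ve\Vert_q=O(\tau^{-2})$ and $\Vert\lan t,\bN^\ve\ran-S\Vert_q=O(\tau^\infty)$. Hence, for each fixed $p$,
\begin{equation}\label{eq:S}
\phi_\ve(t)=\bE\,e^{\ii(S-\bE S)}+O(\tau^\infty),\qquad \kappa_p(S)=\tau^{-2}\gamma_p^\ve(t)+O(\tau^\infty).
\end{equation}
Partition $M_L$ into the Voronoi cells of a maximal $r$-separated set, and let $Y_j$ be the contribution of the $j$-th cell to $S$. There are at most $CL^m$ cells, and
\[
|Y_j|\leq Cr^{m+1}|t|\leq C\tau^{1/2}.
\]
The variable $Y_j$ depends only on $F_{L,r}$ within distance $r+1$ of the center of its cell. Join two cells if their centers are at distance at most $5r$. The resulting graph has bounded degree, by the volume bounds, and it has the required independence property. Since $p^p\leq e^pp!$, (\ref{eq:FMN}) gives
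\[
|\kappa_p(S)|\leq p!\,\tau^{-2}(C\tau^{1/2})^p,
\]
with $C$ independent of $p$.

For small $\tau$, the series $\sum_{p\geq2}z^p\kappa_p(S)/p!$ therefore converges for $|z|<2$. Its exponential equals the entire function $\bE\,e^{z(S-\bE S)}$ near $z=0$, and hence also at $z=\ii$. At that point the terms with $p>p_0$ sum to $O(\tau^{(p_0+1)/2-2})=O(\tau^B)$. By (\ref{eq:S}), the exponential in the statement equals $e^{O(\tau^B)}\,\bE\,e^{\ii(S-\bE S)}$. The last expectation has modulus at most $1$, and the proposition follows.
\end{proof}

\subsection{Creating a pair of critical points}\label{ss:pair}
Write $F=F_{L,r}$. Fix $k\in\{1,\dotsc,m\}$ and set
\[
\bv_k:=\be_{k-1}+\be_k,\qquad U:=[-1,1]^m,\qquad U':=[-2,2]^m.
\]
Let $f_0$ be the first coordinate function on $\bR^m$. By \cite[Lemma 8.2]{Mil}, there is a smooth compactly supported function $b$ such that $f_0+b$ has exactly two critical points, both nondegenerate, of indices $k-1$ and $k$. After rescaling, we may assume that $b$ is supported in $\inte U$. Put
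\[
\eta:=\tfrac14\,\mu(f_0+b,U)\in(0,\tfrac14].
\]
By Lemma \ref{lem:nd}(b), there are finitely many numbers $a_l$ and points $z_l\in U'$ such that
\[
\Bigl\Vert\sum_la_lK_\infty^w(\cdot,z_l)-b\Bigr\Vert_{2,U'}<\eta/2.
\]
These data depend only on $m$, $w$ and $k$.

Now take any chart of $M_L$, and let $\Omega$ be the closed ball of radius $2r$ around its center. Define
\[
\zeta:=\sum_la_lF(z_l),\qquad V:=\var\zeta,\qquad h(x):=\bE\bigl(\zeta F(x)\bigr)=\sum_la_lK_L^{w_r}(x,z_l).
\]
By Lemmas \ref{lem:kernel} and \ref{lem:major}, for small $\ve$ the function $h$ is supported in $\inte\Omega$ and
\begin{equation}\label{eq:h}
\Vert h-b\Vert_{2,U'}<\eta,\qquad\Vert h\Vert_{3,\Omega}\leq C,\qquad V\leq C.
\end{equation}
By Lemma \ref{lem:stab}(b), $f_0+h$ has critical points. Hence $h\neq0$, and so $V>0$. For $t\in\bR^m$ and $s\in[0,1]$, set
\[
\Theta(s):=\exp\bigl(\ii\lan t,\bN(F+sh,\Omega)\ran\bigr).
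\]
The function $h$ lies in the Cameron--Martin space of $F$. So for each fixed $s$ the function $F+sh$ is a.s. Morse, and $\Theta(s)$ is a.s. well defined.

\begin{lemma}\label{lem:pair}
Let $n=\lceil r^{3m+3}\rceil$. For small $\ve$, in every chart and for all $t\in\bR^m$,
\[
\sum_{j=1}^n\bE\,\Bigl|\Theta\Bigl(\frac jn\Bigr)-\Theta\Bigl(\frac{j-1}n\Bigr)\Bigr|\geq c\,\bigl|1-e^{\ii\lan t,\bv_k\ran}\bigr|.
\]
\end{lemma}

\begin{proof}
{\bf A.} Let $\cA$ be the event $\Vert F-f_0\Vert_{2,U'}<\eta$. By (\ref{eq:weak}), Lemma \ref{lem:nd}(b) and the portmanteau theorem, $\bP(\cA)\geq c_1>0$ for small $\ve$, uniformly in the chart.

On $\cA$, the gradient of $F+sh$ is within $2\eta\leq1/2$ of $Df_0$ on $U'\setminus\inte U$, for all $s\in[0,1]$. So $F+sh$ has no critical point in this shell. Moreover, $F$ has no critical point in $U$, and $\Vert F+h-(f_0+b)\Vert_{2,U}<2\eta$. By Lemma \ref{lem:stab}(b),
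\begin{equation}\label{eq:birth}
\bN(F+h,U)-\bN(F,U)=\bv_k\quad\text{on }\cA.
\end{equation}

\noindent{\bf B.} Let $W=\Omega\setminus\inte U'$ and $I_j=[(j-1)/n,j/n]$. Call $I_j$ \emph{bad} if there are $s,s'\in I_j$ such that $F+sh$ has a degenerate critical point in $U$ and $F+s'h$ has one in $W$. We claim that
\begin{equation}\label{eq:bad}
\bP(\text{some $I_j$ is bad})\leq C/r.
\end{equation}
Cover $\Omega$ by $O(r^m)$ unit cubes. Then (\ref{eq:G}), with $q=m+1$, gives $\bP(\Vert F\Vert_{3,\Omega}>r)\leq C/r$. Outside this event, the function $(s,x)\mapsto\nu_{F+sh}(x)$ is $Cr$-Lipschitz on $[0,1]\times\Omega$.

Choose $(1/n)$-nets in $U$ and in $W$, with at most $Cn^m$ and $C(rn)^m$ points, respectively. If $I_j$ is bad and $\Vert F\Vert_{3,\Omega}\leq r$, there are net points $x\in U$ and $y\in W$ at both of which $\nu_{F+(j/n)h}\leq Cr/n$. Since $|x-y|\geq1$, (\ref{eq:two}) applies. A union bound over $(j,x,y)$ gives a probability of at most
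\[
C\,n\cdot n^m\cdot(rn)^m\cdot(r/n)^{2m+2}=Cr^{3m+2}/n\leq C/r.
\]
This proves (\ref{eq:bad}).

\smallskip\noindent{\bf C.} Let $\cA'$ be the event that $\cA$ holds, no interval is bad, and $F+(j/n)h$ is Morse for $0\leq j\leq n$. Then $\bP(\cA')\geq c_1/2$ for small $\ve$. We work on $\cA'$. Let $d_j$ be the increment of $s\mapsto\bN(F+sh,U)$ between the endpoints of $I_j$.

Suppose that $d_j\neq0$. By Lemma \ref{lem:stab}(a), a degenerate critical point occurs in $U$ for some $s\in I_j$. Since $I_j$ is not bad, none occurs in $W$ for any $s\in I_j$. None occurs outside $\Omega$ either, because there $F+sh=F$. Lemma \ref{lem:stab}(a), applied to $M_L\setminus\inte U'$, shows that the count in this set is constant on $I_j$. The count outside $\Omega$ is constant, so the count in $W$ is constant too. Hence $d_j$ is also the increment of $\bN(F+sh,\Omega)$.

Thus, whether or not $d_j$ vanishes,
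\[
\bigl|1-e^{\ii\lan t,d_j\ran}\bigr|\leq\bigl|\Theta(j/n)-\Theta((j-1)/n)\bigr|.
\]
By (\ref{eq:birth}) we have $\sum_jd_j=\bv_k$, so $|1-e^{\ii\lan t,\bv_k\ran}|\leq\sum_j|1-e^{\ii\lan t,d_j\ran}|$. Integrating over $\cA'$ completes the proof.
\end{proof}

By Gaussian regression, the field $F'=F-(\zeta/V)h$ is independent of $\zeta$. Put
\[
\psi:=\bE\bigl(\Theta(0)\,\big|\,F'\bigr).
\]
This variable is a function of $F'|_\Omega$, and hence of $F|_\Omega$.

\begin{corollary}\label{cor:psi}
For small $\ve$, in every chart and for all $t\in\bR^m$,
\[
\bE|\psi|\leq\exp\Bigl(-c\,r^{-6m-6}\bigl|1-e^{\ii\lan t,\bv_k\ran}\bigr|^2\Bigr).
\]
\end{corollary}

\begin{proof}
Let $\sigma^2=\bE|\Theta(0)-\psi|^2=1-\bE|\psi|^2$. Passing from $F$ to $F+sh$ replaces $\zeta$ by $\zeta+sV$ and leaves $F'$ and $\psi$ unchanged. By the Cauchy--Schwarz inequality and (\ref{eq:h}), for $s\in[0,1]$,
\[
\bE|\Theta(s)-\psi|=\bE\Bigl(|\Theta(0)-\psi|\,e^{s\zeta-s^2V/2}\Bigr)\leq\sigma e^{s^2V/2}\leq C\sigma.
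\]
Lemma \ref{lem:pair} now gives $n\sigma\geq c\,|1-e^{\ii\lan t,\bv_k\ran}|$. Finally, $\bE|\psi|\leq(1-\sigma^2)^{1/2}\leq e^{-\sigma^2/2}$.
\end{proof}

\subsection{The remaining frequencies}

\begin{proposition}\label{prop:large}
Uniformly for $t\in[-\pi,\pi]^m$ with $|t|\geq\tau^{3/4}$, we have $\phi_\ve(t)=O(\tau^\infty)$.
\end{proposition}

\begin{proof}
Since $\be_j=\bv_j-\bv_{j-1}+\cdots\pm\bv_1$, we have
\[
\frac2\pi|t_j|\leq|1-e^{\ii t_j}|\leq\sum_{k=1}^m\bigl|1-e^{\ii\lan t,\bv_k\ran}\bigr|.
\]
So we can choose $k$ with $|1-e^{\ii\lan t,\bv_k\ran}|\geq c|t|$.

A maximal $6r$-separated subset of $M_L$ has at least $c(L/r)^m$ points. At each of them, carry out the construction of Subsection \ref{ss:pair} for this $k$. Denote the resulting objects by $\Omega_\alpha$, $\zeta_\alpha$, $V_\alpha$, $h_\alpha$, $F'_\alpha$ and $\psi_\alpha$. The balls $\Omega_\alpha$ are at mutual distances at least $2r$, so the restrictions $F|_{\Omega_\alpha}$ are independent. Hence the $\zeta_\alpha$ are independent, and so are the $\psi_\alpha$. The field
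\[
F''=F-\sum_\alpha(\zeta_\alpha/V_\alpha)h_\alpha
\]
is uncorrelated with the vector $(\zeta_\alpha)$, and therefore independent of it. It agrees with $F'_\alpha$ on $\Omega_\alpha$ and with $F$ outside the balls.

Condition on $F''$. The count outside the balls is then fixed, and the count in $\Omega_\alpha$ depends only on $\zeta_\alpha$. Consequently
\[
\Bigl|\bE\bigl(e^{\ii\lan t,\bN(F)\ran}\,\big|\,F''\bigr)\Bigr|=\prod_\alpha|\psi_\alpha|.
\]
We take expectations and use independence, Corollary \ref{cor:psi} and (\ref{eq:r}):
\[
\bigl|\bE\,e^{\ii\lan t,\bN(F)\ran}\bigr|\leq\exp\bigl(-cL^mr^{-7m-6}|t|^2\bigr)\leq\exp\bigl(-c\,\tau^{-2+\frac14+\frac32}\bigr)=\exp\bigl(-c\,\tau^{-1/4}\bigr).
\]
By (\ref{eq:comp2}), replacing $F=F_{L,r}$ by $F_L$ changes the left-hand side by $O(\tau^\infty)$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{s:proof}

Part (a) was proved in Section \ref{s:cum}.

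\subsection{Positivity of the covariance}
The form $\gamma_2$ is nonnegative and does not depend on $M$, so we may take $M=\bT^m$. Suppose that $\gamma_2(t)=0$ for some unit vector $t$. By (a),
\[
\var\lan t,\bN^\ve\ran=\ve^{-m}\gamma_2^\ve(t)=O(\ve^\infty).
\]
Hence $\phi_\ve(t)\to1$, which contradicts Proposition \ref{prop:large}. This proves (b).

It follows that on every $M$, for small $\ve$, we have $\gamma_2^\ve(t)\geq c|t|^2$. Moreover, for each $j$, the functions $\rho_j^\ve$ remain bounded in the Schwartz space.

\subsection{Fourier inversion}
We first prove (\ref{eq:main}) with $A=0$. We have
\begin{equation}\label{eq:inv}
\tau^{-m}\bP(\bN^\ve=\bn)=(2\pi)^{-m}\int_{[-\pi/\tau,\pi/\tau]^m}e^{-\ii\lan\xi,x\ran}\phi_\ve(\tau\xi)\,d\xi.
\end{equation}
By Proposition \ref{prop:large}, the region $|\xi|\geq\tau^{-1/4}$ contributes $O(\tau^\infty)$. On $|\xi|\leq\tau^{-1/4}$, apply Proposition \ref{prop:small} with $B=J+1+m$ and $p_0=2B+4$:
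\[
\phi_\ve(\tau\xi)=e^{-\gamma_2^\ve(\xi)/2}H_\xi(\tau)+O(\tau^B),\qquad H_\xi(z):=\exp\Bigl(\sum_{p=3}^{p_0}\frac{z^{p-2}}{p!}\gamma_p^\ve(\ii\xi)\Bigr).
\]
The error $O(\tau^B)$ contributes $O(\tau^{J+1})$ to (\ref{eq:inv}).

Since $p\leq3(p-2)$ for $p\geq3$, the entire function $H_\xi$ is bounded by a constant on the disk $|z|\leq\lan\xi\ran^{-3}$. Also, $\tau\lan\xi\ran^3\leq C\tau^{1/4}\leq1/2$ for small $\ve$. Let $P_j^\ve$ be the polynomials that (\ref{eq:edge}) associates with $(\gamma_p^\ve)$. Because $p_0\geq J+2$, the Taylor coefficients of $H_\xi$ of order $j\leq J$ are $P_j^\ve(\ii\xi)$. Cauchy's estimates give
\[
\Bigl|H_\xi(\tau)-\sum_{j=0}^J\tau^jP_j^\ve(\ii\xi)\Bigr|\leq C\tau^{J+1}\lan\xi\ran^{3J+3}.
\]
After multiplication by $e^{-\gamma_2^\ve(\xi)/2}\leq e^{-c|\xi|^2}$, this error integrates to $O(\tau^{J+1})$. Extending the integrals of the main terms to $\bR^m$ costs $O(\tau^\infty)$. Finally,
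\[
(2\pi)^{-m}\int_{\bR^m}e^{-\ii\lan\xi,x\ran}P_j^\ve(\ii\xi)e^{-\gamma_2^\ve(\xi)/2}\,d\xi=\rho_j^\ve(x).
\]
This proves (\ref{eq:main}) for $A=0$ and every $J$.

\subsection{The weighted estimates}
Let $A$ be arbitrary. If $1+|x|\leq\tau^{-1}$, apply the case just proved with $J+A$ in place of $J$. The remainder is at most
\[
C\tau^{m+J+A+1}\leq C\tau^{m+J+1}(1+|x|)^{-A}.
\]
The terms with $J<j\leq J+A$ satisfy the same bound, because the $\rho_j^\ve$ are bounded in the Schwartz space.

Suppose now that $1+|x|>\tau^{-1}$. The vector $\bY=\tau(\bN^\ve-\bE\bN^\ve)$ is centered, and $\kappa_p(\lan t,\bY\ran)=\tau^{p-2}\gamma_p^\ve(t)$ for $p\geq2$. By (a), each moment of $\bY$ is bounded. With $q=A+m+J+1$, Markov's inequality gives
\[
\bP(\bN^\ve=\bn)\leq\bP(|\bY|\geq|x|)\leq C(1+|x|)^{-q}\leq C\tau^{m+J+1}(1+|x|)^{-A}.
\]
Each $|\rho_j^\ve(x)|$ satisfies the same bound. This completes the proof of (c).

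To prove (d), observe that the integer valued variable $\lan\bo,\bN^\ve\ran$ has centered characteristic function $s\mapsto\phi_\ve(s\bo)$, and that $s\bo\in[-\pi,\pi]^m$ for $|s|\leq\pi$. So Propositions \ref{prop:small} and \ref{prop:large} apply to it, according to whether $|s\bo|\leq\tau^{3/4}$ or not. The preceding argument, with one-dimensional Fourier inversion, gives its expansion in terms of the Edgeworth functions of $s\mapsto\gamma_p^\ve(s\bo)$. These functions are $y\mapsto2\bar\rho_j^{\,\ve}(2y)$, and (\ref{eq:total}) follows from (\ref{eq:parity}).

Finally, let $M=\bT^m$. By (a) and (b), the replacements in (e) change each Edgeworth function by $O(\tau^\infty)$ in every Schwartz seminorm. They change $x$ by $O(\tau^\infty)$, uniformly in $\bn$ and $n$. These errors are absorbed by the right-hand sides of (\ref{eq:main}) and (\ref{eq:total}). Theorem \ref{th:main} is proved.\qed

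\appendix

\section{Some analytic estimates}\label{s:app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
(a) For $L=\infty$, use (\ref{eq:Kinf}). For finite $L$, interior elliptic estimates and the Sobolev embedding on unit balls give
\[
\sup|\nabla^af|\leq C_k\Vert(1+\Delta_L)^{k+m}f\Vert_{L^2(M_L)},\qquad a\leq k.
\]
The constant is independent of $L$, because the metrics in charts are uniformly elliptic and have uniformly bounded derivatives. The functions $\Psi_{j,L}=L^{-m/2}\Psi_j$ form an orthonormal eigenbasis on $M_L$. By duality,
\[
\sum_j\lan\lambda_j/L\ran^{-4(k+m)}|\nabla^a\Psi_{j,L}(x)|^2\leq C_k^2.
\]
Now differentiate $K_L^v(x,y)=\sum_jv(\lambda_j/L)\Psi_{j,L}(x)\Psi_{j,L}(y)$ and apply the Cauchy--Schwarz inequality.

(b) We have
\[
v(\sqrt{\Delta_L})=\frac1{2\pi}\int_{-r}^r\hat v(s)\cos(s\sqrt{\Delta_L})\,ds.
\]
By finite propagation speed for the wave equation, the kernel of $\cos(s\sqrt{\Delta_L})$ is supported in $\{\dist(x,y)\leq|s|\}$. This is the argument of \cite{CGT}.

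(c) First let $v(t)=e^{-at^2}$ with $a>0$. Then $K_L^v=L^{-m}p_{a/L^2}$, where $p_s$ is the heat kernel of $M$. Near the diagonal,
\[
p_s(x,y)\sim(4\pi s)^{-m/2}e^{-\dist_g(x,y)^2/(4s)}\sum_{j\geq0}s^j\alpha_j(x,y),
\]
where the $\alpha_j$ are smooth and $\alpha_0(x,x)=1$. If enough terms are kept, the remainder is smaller than any prescribed power of $s$ in any prescribed $C^k$ norm \cite[Theorem 2.30]{BGV}. In a chart of $M_L$, the function $L^2\dist_g^2$ tends to $|x-y|^2$ in $C^\infty_{\rm loc}$, uniformly in the chart. Hence $K_L^v\to K_\infty^v$ in the required sense.

By (a), it remains to approximate $w$ in each norm $[\,\cdot\,]_b$ by linear combinations of such functions $v$. Consider the Banach space of continuous functions $v$ on $[0,\infty)$ with $\lan t\ran^bv(t)\to0$. A continuous functional on it has the form $v\mapsto\int\lan t\ran^bv\,d\sigma$ for a finite signed measure $\sigma$. Suppose that it annihilates every $e^{-at^2}$. Then the image of the finite measure $e^{-t^2}\lan t\ran^b\,d\sigma$ under $t\mapsto t^2$ has zero Laplace transform, so $\sigma=0$. The Hahn--Banach theorem gives the required approximation.
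\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:major}]
Let $\vartheta$ be a real, even, smooth function supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Define $v_r$ by $\hat v_r=\vartheta(\cdot/r)\hat w$. Every Schwartz seminorm of $(1-\vartheta(\cdot/r))\hat w$ is $O(r^{-\infty})$. Therefore
\[
a_r:=[v_r-w]_\ell=O(r^{-\infty}).
\]
Choose a nonzero, real, even Schwartz function $\varphi$ with $\hat\varphi$ supported in $[-1/2,1/2]$, and let $\beta=\varphi^2*\lan\cdot\ran^{-\ell}$. Then $\hat\beta$ is supported in $[-1,1]$. The inequality $\lan t+s\ran\leq\sqrt2\lan t\ran\lan s\ran$ shows that $\beta$ is comparable to $\lan\cdot\ran^{-\ell}$. After multiplying $\varphi$ by a constant, we have
\[
\lan t\ran^{-\ell}\leq\beta(t)\leq C\lan t\ran^{-\ell}.
\]
Set $w_r=v_r+a_r\beta$. Its Fourier transform is supported in $[-r,r]$, and
\[
0\leq w_r(t)-w(t)\leq(C+1)\,a_r\lan t\ran^{-\ell}.\qedhere
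\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre, M. Stecconi: \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, arXiv:2501.10226.

\bibitem{AL} M. Ancona, T. Letendre: \emph{Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields}, arXiv:2307.10659.

\bibitem{ADD} J.-M. Aza\"{\i}s, F. Dalmao, C. Delmas: \emph{Multivariable CLT for critical points}, arXiv:2401.09117.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne: \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Bog} V. I. Bogachev: \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{Cerf} J. Cerf: \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor: \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982).

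\bibitem{CLSX} Y. Cheng, S.-H. Liu, Q.-M. Shao, J.-Y. Xu: \emph{Three quantitative central limit theorems for the unbounded excursion component of a Gaussian field}, arXiv:2610.37240.

\bibitem{Cuz} J. Cuzick: \emph{A central limit theorem for the number of zeros of a stationary Gaussian process}, Ann. Probab. \textbf{4} (1976).

\bibitem{DT} R. L. Dobrushin, B. Tirozzi: \emph{The central limit theorem and the problem of equivalence of ensembles}, Comm. Math. Phys. \textbf{54} (1977).

\bibitem{Es} C.-G. Esseen: \emph{A moment inequality with an application to the central limit theorem}, Skand. Aktuarietidskr. \textbf{39} (1956).

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali: \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}, Springer, 2016.

\bibitem{FN} Q. Fu, L. I. Nicolaescu: \emph{A law of large numbers concerning the distribution of critical points of random Fourier series}, arXiv:2412.07690.

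\bibitem{Gass} L. Gass: \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356.

\bibitem{GS} L. Gass, M. Stecconi: \emph{The number of critical points of a Gaussian field: finiteness of moments}, arXiv:2305.17586.

\bibitem{GH} F. G\"otze, C. Hipp: \emph{Asymptotic expansions for sums of weakly dependent random vectors}, Z. Wahrsch. Verw. Gebiete \textbf{64} (1983).

\bibitem{McA} M. McAuley: \emph{Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association}, arXiv:2601.04002.

\bibitem{Mil} J. Milnor: \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{NS} F. Nazarov, M. Sodin: \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. \textbf{12} (2016).

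\bibitem{Nmorse} L. I. Nicolaescu: \emph{Random Morse functions and spectral geometry}, arXiv:1209.0639.

\bibitem{Nvar} L. I. Nicolaescu: \emph{Critical points of multidimensional random Fourier series: variance estimates}, arXiv:1310.5571.

\bibitem{Neuc} L. I. Nicolaescu: \emph{A CLT concerning critical points of random functions on a Euclidean space}, arXiv:1509.06200.

\bibitem{Nclt} L. I. Nicolaescu: \emph{Critical points of multidimensional random Fourier series: central limits}, arXiv:1511.04965.

\bibitem{PP} M. D. Penrose, Y. Peres: \emph{Local central limit theorems in stochastic geometry}, Electron. J. Probab. \textbf{16} (2011), 2509--2544.

\bibitem{WLL} Y. Wang, D. Lu, S.-H. Liu: \emph{Berry--Esseen bounds for the number of real zeros of Gaussian Weyl polynomials}, arXiv:2609.12734.

\bibitem{Yom} Y. Yomdin: \emph{Global bounds for the Betti numbers of regular fibers of differentiable mappings}, Topology \textbf{24} (1985).

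\end{thebibliography}

\end{document}
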